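# Prescribing sub-Gaussian heat kernel estimates by replacing edges with stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murugan determined all pairs $(V,\Psi)$ that occur as the volume growth profile and the escape time profile of a diffusion with two-sided sub-Gaussian heat kernel estimates. We give a short elementary proof of both directions of his theorem. The space is obtained by repeatedly replacing the edges of a graph by stars, and its heat kernel is estimated by two computations on a single star. No Harnack inequality, cutoff Sobolev inequality, resistance form or general characterization of heat kernel bounds is used.

## 1. Introduction

### The theorem

A *doubling function* is a homeomorphism $F$ of $[0,\infty)$ with $F(2r)\le CF(r)$ for all $r$. A doubling function $\Psi$ is a *scale function* if, for some $1<\beta_1<\beta_2$,
$$C^{-1}(R/r)^{\beta_1}\le \Psi(R)/\Psi(r)\le C(R/r)^{\beta_2}\qquad(0<r\le R).\tag{1}$$
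Put
$$\rho=\Psi^{-1},\qquad I(s,t)=\sup_{r>0}\Big(\frac sr-\frac t{\Psi(r)}\Big).$$
In the notation of [M], $I(s,t)=t\Phi(s/t)$.

An *MMD space* $(X,d,m,\mathcal E,\mathcal F)$ is a locally compact separable metric space with a Radon measure $m$ of full support and a regular, strongly local, symmetric Dirichlet form on $L^2(m)$. It has *volume profile* $V$ if $m(B(x,r))\asymp V(r)$ for $x\in X$ and $0<r<\operatorname{diam}X$. It satisfies the *full sub-Gaussian estimates* if its semigroup has a kernel such that, for every $t>0$ and almost all $x,y$,
$$\frac{c_1\,e^{-c_2I(c_3d(x,y),\,t)}}{m(B(x,\rho(t)))}\le p_t(x,y)\le\frac{c_4\,e^{-c_5I(c_6d(x,y),\,t)}}{m(B(x,\rho(t)))},\tag{HK}$$
with positive constants $c_i$.

**Theorem 1** (Murugan [M, §2.3]). *Let $V,\Psi$ be doubling functions, and consider the condition*
$$C^{-1}\frac{R^2}{r^2}\le\frac{\Psi(R)}{\Psi(r)}\le C\,\frac{R\,V(R)}{r\,V(r)}.\tag{2}$$

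*(a) If (2) holds for all $0<r\le R$, then there is an unbounded MMD space with volume profile $V$ that satisfies (HK).*

*(b) If $\Psi$ is a scale function and an MMD space $X$ with volume profile $V$ satisfies (HK), then (2) holds, for some $C$, for all $0<r\le R<\operatorname{diam}X$.*

### Previous work

For $V=r^\alpha$ and $\Psi=r^\beta$, condition (2) reads $2\le\beta\le\alpha+1$. Grigor'yan, Hu and Lau [GHL1] proved its necessity under a chain condition. Barlow [B] realized all such exponents by random walks on graphs, using Laakso's construction [L].

Murugan's proof of (a) builds an $\mathbb R$-tree and glues copies of it along wormholes. It constructs the Dirichlet form by a projective limit and a Friedrichs extension. It then proves a Poincaré inequality using pencils of curves, and a cutoff energy inequality using [M3] and the heat kernel theory of resistance forms [K]. Finally it invokes the characterization of heat kernel estimates in [GHL2], which rests on the elliptic Harnack inequality. His proof of (b) uses [GHL2] and the chain theorem of [M2].

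Yang [Y] extended this approach to $p$-energies. Eriksson-Bique's solution of the resistance conjecture [E] allows one to check a capacity bound in place of the cutoff inequality. That route still needs the construction of the form, the Poincaré inequality and the general characterization.

### What is new

The statement of Theorem 1 is Murugan's. The contribution here is a proof that uses none of the results above.

For (a) we use one graph operation, chosen so that the Laplacian behaves simply in both directions. Averaging a function from a fine graph to a coarse one gives a Lipschitz estimate (Lemma 2). Extending a supersolution from a coarse graph to a fine one gives an exponential moment (Lemma 3). These two lemmas yield (HK) directly, and the Dirichlet form is read off from the limiting kernel. As a by-product, the kernel is Lipschitz continuous; see (10).

For (b) we work directly with the kernel. In particular, Lemma 5 is a short proof of the chain condition. The supplementary results of [M] on discrete time and martingale dimension are separate from Theorem 1 and are not discussed.

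Several ideas are borrowed. Our graphs are a scale-dependent instance of the iterated graph systems of Anttila and Eriksson-Bique [AE]. Averaging over copies is used to prove Poincaré inequalities in [CK, AES]. The recursion in Lemma 3 is a decimation identity of the kind familiar from the Sierpiński gasket [BP]. The passage from regularity to lower bounds is classical; see [BCF]. Limits of heat kernels are studied in general in [C]. The energy comparisons that end Section 6 follow [GHL1] and [M].

### Standard facts and notation

Beyond elementary analysis we use only the following facts [FOT, §§1.3–1.4].

* **(F1)** A strongly continuous symmetric Markovian semigroup $(P_t)$ on $L^2$ corresponds to a Dirichlet form, with $\mathcal E(f,\varphi)=\lim_{t\downarrow0}t^{-1}\langle f-P_tf,\varphi\rangle$ on $\mathcal F$. For $f\in L^2$, the quantity $t^{-1}\langle f-P_tf,f\rangle$ is nonincreasing in $t$, and $P_tf\in\mathcal F$ with $\mathcal E(P_tf,P_tf)\le\|f\|_2^2/t$. For $f\in\mathcal F$, $P_tf\to f$ in $\mathcal F$ as $t\downarrow0$.
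* **(F2)** If $f\in\mathcal F$, then $f-((-\varepsilon)\vee f)\wedge\varepsilon$ belongs to $\mathcal F$ and tends to $f$ in $\mathcal F$ as $\varepsilon\downarrow0$.

Here $\mathcal F$ has the norm $(\mathcal E(f,f)+\|f\|_2^2)^{1/2}$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

In Sections 2–5 we assume (2) for all $0<r\le R$, so (1) holds with $\beta_1=2$. Constants in those sections depend only on $V$ and $\Psi$. We put $W(t)=V(\rho(t))$, an increasing function with $W(2t)\lesssim W(t)$.

## 2. The graphs

### Parameters

By (2) and doubling, each of the sequences
$$F_1(n)=4^{-n}\Psi(2^n),\qquad F_2(n)=2^nV(2^n)/\Psi(2^n)\qquad(n\in\mathbb Z)$$
satisfies $F_i(k)\lesssim F_i(n)$ for $k\le n$, and $F_i(n)\lesssim F_i(n-1)$. Let $F_i^*(n)$ be the least element of $\{2^j:j\in\mathbb Z\}$ that is at least $\sup_{k\le n}F_i(k)$. Then $F_i^*\asymp F_i$, and the ratios $F_i^*(n)/F_i^*(n-1)$ are bounded positive integers.

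Set $\Psi_n=4^nF_1^*(n)$ and $V_n=2^nF_1^*(n)F_2^*(n)$. Then
$$\Psi_n\asymp\Psi(2^n),\qquad V_n\asymp V(2^n),\qquad \frac{\Psi_n}{\Psi_{n-1}}=2b_n,\qquad\frac{V_n}{V_{n-1}}=b_ng_n,\tag{3}$$
where $b_n=2F_1^*(n)/F_1^*(n-1)\ge2$ and $g_n=F_2^*(n)/F_2^*(n-1)\ge1$ are bounded integers.

### Refinement

The *$(b,g)$-refinement* $G'$ of a graph $G$ is defined as follows.

* Replace each vertex $v$ by $g$ *copies*, one of which is identified with $v$.
* Replace each edge $vw$ by a star with $bg$ edges. Its new *centre* $o_{vw}$ is joined to the $g$ copies of $v$, to the $g$ copies of $w$, and to $(b-2)g$ new *leaves*.

A copy of $v$ has the same degree as $v$, a centre has degree $bg$, and a leaf has degree $1$.

Distances between vertices of $G$ are exactly doubled in $G'$. Indeed, each edge of $G$ gives a path of length two. Conversely, a shortest path between vertices of $G$ avoids the new leaves. So each successive pair of its steps leads from a copy of a vertex to a copy of the same or an adjacent vertex.

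For $N\in\mathbb Z$, let $H_{N,N}$ be a single edge. For $n\le N$, let $H_{N,n-1}$ be the $(b_n,g_n)$-refinement of $H_{N,n}$. Identify $H_{N,N}$ with one edge of the star $H_{N+1,N}$. Refinement respects inclusions, so $H_{N,n}\subset H_{N+1,n}$. Put
$$G_n=\bigcup_{N\ge n}H_{N,n}\qquad(n\in\mathbb Z).$$
These graphs are infinite and connected, with degrees at most $\sup_jb_jg_j$, and **$G_{n-1}$ is the $(b_n,g_n)$-refinement of $G_n$.** We also write $G_n$ for the vertex set, so that $G_n\subset G_{n-1}$.

### Metric and measures

Give the edges of $G_n$ length $2^n$. The resulting path metrics are consistent. Let $(X,d)$ be the completion of $\bigcup_nG_n$; it is separable and unbounded. Define measures on $X$ by
$$m_k=V_k\sum_{x\in G_k}\deg_{G_k}(x)\,\delta_x .$$
Thus each edge of $G_k$ contributes mass $V_k$ to each of its endpoints.

Let $k\le n$. Each edge $vw$ of $G_n$ has $V_n/V_k$ descendant edges in $G_k$, and these families partition the edges of $G_k$. The star replacing an edge of length $2^j$ has diameter $2^j$. Summing over $j\le n$ gives:
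$$\text{the descendants of }vw\text{ contribute mass }2V_n,\text{ and their endpoints are within }2^{n+1}\text{ of }v.\tag{4}$$

In particular, every point of $X$ is within $2^{n+1}$ of $G_n$. Bounded subsets of $G_n$ are finite, so closed balls of $X$ are compact. By (4), the ball $B(x,2^{n+3})$ contains all descendants of some edge of $G_n$. By the degree bound, it receives mass from boundedly many edges of $G_n$. Hence
$$m_k(B(x,r))\asymp V(r)\qquad(x\in X,\ r\ge2^{k+3}).\tag{5}$$
If $x\in G_k$, the lower bound in (5) holds for all $r>0$, since $m_k(\{x\})\ge V_k$.

## 3. Two computations on a star

On any of our graphs, let $Au(x)$ be the mean of $u$ over the neighbours of $x$, and let $\Delta u=Au-u$. On $G_k$ put $L_k=\Psi_k^{-1}\Delta$. This is a bounded, self-adjoint, nonpositive operator on $L^2(m_k)$, and
$$e^{tL_k}=e^{-t/\Psi_k}\sum_{i\ge0}\frac{(t/\Psi_k)^i}{i!}A^i.\tag{6}$$
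Let $p^k_t(x,y)$ be the kernel of $e^{tL_k}$ with respect to $m_k$. It is symmetric and nonnegative, has integral $1$ in each variable, and satisfies the semigroup identity. We write $\operatorname{Lip}u$ for the Lipschitz constant with respect to $d$.

**Lemma 2.** *For every $k$, every bounded $u:G_k\to\mathbb R$ and every $r>0$,*
$$r\operatorname{Lip}u\lesssim\|u\|_\infty+\Psi(r)\|L_ku\|_\infty .$$

*Proof.* Consider first one $(b,g)$-refinement, and a function $u$ on $G'$ with $|\Delta u|\le\varepsilon$. For $v\in G$, let $\bar u(v)$ be the mean of $u$ over the copies of $v$.

For a leaf $\ell$ attached to $o=o_{vw}$ we have $\Delta u(\ell)=u(o)-u(\ell)$. Therefore
$$b\,\Delta u(o)=\bar u(v)+\bar u(w)-2u(o)-\frac1g\sum_\ell\Delta u(\ell).$$
The sum has $(b-2)g$ terms, so
$$\big|u(o_{vw})-\tfrac12(\bar u(v)+\bar u(w))\big|\le(b-1)\varepsilon.\tag{7}$$
All copies $v'$ of $v$ have the same neighbours. So $Au(v')=a(v)$, where $a(v)$ is the mean of $u(o_{vw})$ over the neighbours $w$ of $v$ in $G$. Consequently
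$$|u(v')-a(v)|\le\varepsilon,\qquad|\bar u(v)-a(v)|\le\varepsilon.\tag{8}$$
Averaging (7) over $w$ gives $|a(v)-\bar u(v)-\frac12\Delta\bar u(v)|\le(b-1)\varepsilon$. With (8), this yields
$$|\Delta\bar u|\le2b\varepsilon\quad\text{on }G.$$
By (7) and (8), the increments along the edges of the star satisfy
$$|u(v')-u(o_{vw})|\le\tfrac12|\bar u(v)-\bar u(w)|+(b+1)\varepsilon,\qquad|u(\ell)-u(o_{vw})|\le\varepsilon.$$

Now take $G=G_j$ and $G'=G_{j-1}$. Since $\Psi_j=2b_j\Psi_{j-1}$ and $b_j+1\le2b_j$, the last two displays give
$$\|L_j\bar u\|_\infty\le\|L_{j-1}u\|_\infty,\qquad\operatorname{Lip}u\le\operatorname{Lip}\bar u+2^{1-j}\Psi_j\|L_{j-1}u\|_\infty .$$
Also $\|\bar u\|_\infty\le\|u\|_\infty$. Start with $u$ on $G_k$ and iterate up to level $n\ge k$. There use the trivial bound $\operatorname{Lip}f\le2^{1-n}\|f\|_\infty$. Since $2^{-j}\Psi_j$ at least doubles when $j$ increases by one, we obtain
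$$\operatorname{Lip}u\le2^{1-n}\|u\|_\infty+2^{2-n}\Psi_n\|L_ku\|_\infty .$$
If $r\ge2^k$, choose $n$ with $2^n\le r<2^{n+1}$. If $r<2^k$, the trivial bound on $G_k$ suffices. ∎

**Lemma 3.** *For every $k$, $x\in G_k$, $t>0$ and $r\ge2^k$,*
$$\int p_t^k(x,y)\,e^{d(x,y)/r}\,dm_k(y)\le Ce^{Ct/\Psi(r)}.$$

*Proof.* Again consider one refinement. Suppose $h>0$ and $Ah\le\Theta h$ on $G$, where $\Theta\ge1$. Define $\theta\in[1,\Theta]$ by
$$\Theta-1=b(\theta^2-1).$$
Put $a_{vw}=(h(v)+h(w))/(1+\Theta)$. Define $h'$ on copies, centres and leaves by
$$h'(v')=h(v),\qquad h'(o_{vw})=\theta a_{vw},\qquad h'(\ell)=a_{vw}\ \text{ for leaves $\ell$ attached to }o_{vw}.$$
Then $Ah'\le\theta h'$ on $G'$, because
$$Ah'(v')=\theta\,\frac{h(v)+Ah(v)}{1+\Theta}\le\theta h(v),$$
$$Ah'(o_{vw})=\frac{(1+\Theta)+(b-2)}{b}\,a_{vw}=\theta^2a_{vw},\qquad Ah'(\ell)=\theta a_{vw}.$$
Moreover, on the star replacing $vw$,
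$$\Theta^{-1}\min\{h(v),h(w)\}\le h'\le\Theta\max\{h(v),h(w)\}.\tag{9}$$

Choose $n\ge k$ with $2^n\le r<2^{n+1}$. The function $h_n=e^{d(x,\cdot)/r}$ on $G_n$ satisfies $Ah_n\le\theta_nh_n$ with $\theta_n=3$. Repeated extension gives functions $h_j$ on $G_j$, for $j\le n$, with $Ah_j\le\theta_jh_j$ and
$$\theta_j-1=b_j(\theta_{j-1}^2-1)\ge2b_j(\theta_{j-1}-1).$$
By (3), $\theta_j-1\le2\Psi_j/\Psi_n\le2\cdot4^{j-n}$, so $\prod_{j\le n}\theta_j\le e^3$. Hence (9) and (4) give $h_k\asymp e^{d(x,\cdot)/r}$ on $G_k$. Finally, by (6),
$$e^{tL_k}h_k\le e^{t(\theta_k-1)/\Psi_k}h_k\le e^{2t/\Psi_n}h_k .$$
Evaluating at $x$ proves the lemma. ∎

## 4. The heat kernels of the graphs

**Proposition 4.** *For every $k$, $x,y\in G_k$ and $t>0$,*
$$p^k_t(x,y)+t\,|\partial_tp^k_t(x,y)|+\rho(t)\operatorname{Lip}p_t^k(x,\cdot)\lesssim\frac1{W(t)},$$
*and, for every $r\ge2^k$,*
$$p_t^k(x,y)\lesssim\frac1{W(t)}\exp\Big(\frac{Ct}{\Psi(r)}-\frac{d(x,y)}{2r}\Big).$$

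*Proof.* Let $S(t)=\sup_{x,y}p^k_t(x,y)$. This is at most $1/V_k$, and it is nonincreasing by the semigroup identity. Put $u=p_t^k(x,\cdot)$. Then
$$\partial_tp^k_t(x,y)=L_ku(y)=\big\langle L_ke^{tL_k/2}p^k_{t/4}(x,\cdot),\,p^k_{t/4}(y,\cdot)\big\rangle .$$
The spectral theorem gives $\|L_ke^{tL_k/2}\|\le1/t$, and $\|p^k_{t/4}(x,\cdot)\|_2^2=p^k_{t/2}(x,x)$. Hence $t\|L_ku\|_\infty\le S(t/2)$. Lemma 2 with $r=\rho(t)$ now gives
$$\rho(t)\operatorname{Lip}u\lesssim S(t/2).$$

For the first assertion it remains to bound $M(t)=W(t)S(t)$. Let $0<\varepsilon<1$, and compare $u(y)$ with the mean of $u$ over $B(y,\varepsilon\rho(t))$. Since $\int u\,dm_k=1$,
$$u(y)\le\frac1{m_k(B(y,\varepsilon\rho(t)))}+C\varepsilon S(t/2).$$
The lower volume bound and doubling give $M(t)\le C_\varepsilon+C'\varepsilon M(t/2)$, with $C'$ independent of $\varepsilon$. Fix $\varepsilon$ with $C'\varepsilon\le\frac12$. For each $T$, the supremum of $M$ on $(0,T]$ is finite, being at most $W(T)/V_k$. It is therefore at most $2C_\varepsilon$.

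For the second assertion, use $e^{d(x,y)/(2r)}\le e^{d(x,z)/r}+e^{d(z,y)/r}$ and Lemma 3:
$$e^{d(x,y)/(2r)}p_t^k(x,y)\le\int p^k_{t/2}(x,z)\,p^k_{t/2}(z,y)\big(e^{d(x,z)/r}+e^{d(z,y)/r}\big)\,dm_k(z)\lesssim S(t/2)\,e^{Ct/\Psi(r)}.$$
Since $S(t/2)\lesssim1/W(t)$, the proof is complete. ∎

## 5. Proof of Theorem 1(a)

### Step 1: the limit

Extend $p_t^k$ to $X\times X$ by replacing each argument with a nearest point of $G_k$. This moves points by at most $2^{k+1}$. By Proposition 4, on each compact subset of $(0,\infty)\times X\times X$ the functions $p^k$ are uniformly bounded, and uniformly Lipschitz up to an additive error $O(2^k)$.

The Arzelà–Ascoli diagonal argument therefore gives a sequence $k\to-\infty$ along which $p^k$ converges locally uniformly to a continuous function $p\ge0$, symmetric in $x,y$. By (5), we may also assume that $m_k$ converges vaguely to a Radon measure $m$. Then $m(B(x,r))\asymp V(r)$ for all $x$ and all $r>0$. Proposition 4 gives
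$$|p_t(x,y)-p_t(x,y')|\lesssim\frac{d(x,x)+d(y,y')}{\rho(t)\,W(t)}=\frac{d(y,y')}{\rho(t)\,W(t)}.\tag{10}$$

Fix $t$ and $x$. By Lemma 3 with $r=1$, the probability measures $p_t^k(x,\cdot)\,m_k$, $k\le0$, are tight. They converge vaguely, hence weakly, to $p_t(x,\cdot)\,m$. Integrate against them the constant $1$, and the functions $p_s^k(\cdot,y)$, which are uniformly bounded and converge locally uniformly. We get
$$\int p_t(x,y)\,dm(y)=1,\qquad p_{t+s}(x,y)=\int p_t(x,z)\,p_s(z,y)\,dm(z).\tag{11}$$
Lemma 3 with $r=\rho(t)$ and weak convergence give $\int p_t(x,y)e^{d(x,y)/\rho(t)}dm(y)\le C$. Hence
$$\int_{X\setminus B(x,\eta)}p_t(x,y)\,dm(y)\le Ce^{-\eta/\rho(t)}\qquad(\eta>0).\tag{12}$$

### Step 2: the upper bound

The second estimate of Proposition 4 holds for $p$ and every $r>0$. Optimizing in $r$ gives
$$p_t(x,y)\lesssim W(t)^{-1}\exp\big(-C\,I(d(x,y)/(2C),\,t)\big),$$
which is the upper bound in (HK).

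### Step 3: the lower bound

By (12), for a large constant $K$ the ball $B=B(x,K\rho(t))$ carries at least half the mass of $p_{t/2}(x,\cdot)$. By Cauchy–Schwarz,
$$p_t(x,x)=\int p_{t/2}(x,z)^2\,dm(z)\ge\frac1{4m(B)}\gtrsim\frac1{W(t)}.$$
So by (10) there is a constant $\delta>0$ such that
$$p_t(x,y)\gtrsim1/W(t)\qquad\text{whenever }d(x,y)\le4\delta\rho(t).\tag{13}$$

Now let $x,y,t$ be arbitrary. Let $N$ be the least positive integer with $d(x,y)\le N\delta\rho(t/N)$. It exists because $\rho(t/N)\gtrsim N^{-1/2}\rho(t)$. Put $r=\delta\rho(t/N)$.

There are points $x=z_0,z_1,\dots,z_N=y$ with $d(z_{i-1},z_i)\le d(x,y)/N+r\le2r$. To find them, take $2^k$ much smaller than $r$, join vertices nearest to $x$ and $y$ by a shortest path in $G_k$, and choose almost equally spaced vertices on it.

Apply (11) with $N$ time steps of length $t/N$, and restrict the $i$-th intermediate point to $B(z_i,r)$. Each of these balls has measure $\asymp W(t/N)$, and (13) applies to each step. Thus, for a constant $c>0$,
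$$p_t(x,y)\ge\Big(\frac c{W(t/N)}\Big)^N\big(cW(t/N)\big)^{N-1}\ge\frac{e^{-CN}}{W(t)}.$$

If $N>1$, put $n=N-1$ and $s=\rho(t/n)$. Minimality of $N$ gives $d(x,y)>n\delta s$, and $t/\Psi(s)=n$. Hence $I(2d(x,y)/\delta,t)\ge2n-n=n$. In all cases $N\le1+I(2d(x,y)/\delta,t)$, which proves the lower bound in (HK).

### Step 4: the Dirichlet form

By (11) and symmetry, $P_tf(x)=\int p_t(x,y)f(y)\,dm(y)$ defines a symmetric Markovian contraction semigroup on $L^2(m)$.

Let $f\in C_c(X)$. By (10) and (12), $P_tf$ belongs to the space $C_0(X)$ of continuous functions vanishing at infinity. By (11) and (12), $P_tf\to f$ uniformly as $t\downarrow0$. Therefore
$$\|P_tf-f\|_2^2\le2\langle f-P_tf,f\rangle\to0 .$$
So the semigroup is strongly continuous. Let $(\mathcal E,\mathcal F)$ be its Dirichlet form.

*Regularity.* The space $\mathcal F\cap C_0(X)$ contains $P_tf$ for all $f\in C_c(X)$ and $t>0$, so it is uniformly dense in $C_0(X)$. It is also dense in $\mathcal F$: by (F1), $P_t:L^2\to\mathcal F$ is bounded, and $P_tf\to f$ in $\mathcal F$ for $f\in\mathcal F$. For $f\in\mathcal F\cap C_0(X)$, the truncations in (F2) have compact support and converge to $f$ both uniformly and in $\mathcal F$. Thus $\mathcal F\cap C_c(X)$ is dense in both $\mathcal F$ and $C_c(X)$.

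*Strong locality.* Let $f,\varphi\in\mathcal F$ have compact supports, and let $f$ equal a constant $a$ almost everywhere on the $\eta$-neighbourhood of $\operatorname{supp}\varphi$, for some $\eta>0$. Since $P_t1=1$,
$$\langle P_tf-f,\varphi\rangle=\iint_{d(x,y)\ge\eta}\varphi(x)\,(f(y)-a)\,p_t(x,y)\,dm(y)\,dm(x).$$
By Cauchy–Schwarz, symmetry and (12), the absolute value is at most
$$Ce^{-\eta/\rho(t)}\big(\|f\|_2\|\varphi\|_2+|a|\,\|\varphi\|_1\big).$$
This is $o(t)$ as $t\downarrow0$, because $\rho(t)\lesssim t^{1/\beta_2}$ for $t\le1$. Hence $\mathcal E(f,\varphi)=0$.

So $(X,d,m,\mathcal E,\mathcal F)$ is an unbounded MMD space with volume profile $V$ that satisfies (HK). ∎

## 6. Proof of Theorem 1(b)

Constants may now depend on the given space. Inequalities involving the kernel hold almost everywhere.

Put $D=\operatorname{diam}X$, which we may assume positive, and $U(r)=V(r\wedge D)$. If $D<\infty$ then $m(X)<\infty$, since otherwise (HK) would make the injective operator $P_t$ vanish for large $t$. So $m(B(x,r))\asymp U(r)$ for all $r>0$. Summing over dyadic annuli gives
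$$\int e^{-d(x,y)/r}\,dm(y)\lesssim U(r).\tag{14}$$

We have $I(sr,\Psi(r))=\sup_{\mu>0}\big(s\mu-\Psi(r)/\Psi(r/\mu)\big)$. By (1), this is bounded uniformly in $r$ for fixed $s$, and it is at least $s\mu-C\mu^{\beta_2}$ for every $\mu\ge1$. Also $I(ns,nt)=nI(s,t)$ and $\rho(n\Psi(r))\lesssim nr$ for integers $n\ge1$. Hence (HK) and doubling imply
$$p_{n\Psi(r)}(x,y)\ge e^{-Cn}/U(r)\qquad\text{if }d(x,y)\le3nr,\tag{15}$$
$$p_{\Psi(r)}(x,y)\le C_\lambda\,e^{-\lambda d(x,y)/r}/U(r)\qquad\text{for every }\lambda>0.\tag{16}$$

### The chain condition

A *chain* is a finite sequence of points, and its *steps* are the pairs of consecutive points.

**Lemma 5.** *For every $r>0$, any $x,y\in X$ are joined by a chain with at most $1+Cd(x,y)/r$ steps, each of length at most $r$.*

*Proof.* Call a step *long* if its length exceeds $Kr$, where the constant $K\ge2$ is chosen below. We claim:

> If $d(x,y)>Kr$, then $x$ and $y$ are joined by a chain with at most $2d(x,y)/r$ steps whose long steps have total length at most $d(x,y)/2$.

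Let $n=\lfloor d(x,y)/r\rfloor\ge2$, $B=B(x,r)$ and $B'=B(y,r)$. Points of $B$ and $B'$ are at distance at most $(n+3)r\le3nr$. By the semigroup property and (15), there is a constant $\kappa>0$, independent of $K$, such that
$$J:=\int_{B\times X^{n-1}\times B'}\prod_{i=1}^np_{\Psi(r)}(z_{i-1},z_i)\,dm(z_0)\cdots dm(z_n)\ge e^{-\kappa n}m(B).$$
Put $\lambda=2\kappa+2$ and $\ell(z,w)=d(z,w)\mathbf 1_{\{d(z,w)>Kr\}}$. Use $P_t1\le1$, (16) with exponent $\lambda+2$, and (14). For a large enough constant $K$, they give
$$\int p_{\Psi(r)}(z,w)\,e^{\lambda\ell(z,w)/r}\,dm(w)\le1+Ce^{-K}\le2.$$
Suppose that $\sum_i\ell(z_{i-1},z_i)>nr/2$ everywhere on $B\times X^{n-1}\times B'$. Integrating successively in $z_n,\dots,z_1$ would give
$$J\le e^{-\lambda n/2}\,2^n\,m(B)<e^{-\kappa n}m(B),$$
a contradiction. So some chain $z_0,\dots,z_n$ from $B$ to $B'$ has long steps of total length at most $nr/2\le d(x,y)/2$. Adding the short steps $xz_0$ and $z_ny$ proves the claim, as $n+2\le2n$.

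Start from the one-step chain $x,y$, and repeatedly replace every long step by the chain given by the claim. After $j$ rounds, the long steps have total length at most $2^{-j}d(x,y)$. So the process stops, and the final chain has at most
$$1+\sum_{j\ge0}2^{1-j}d(x,y)/r=1+4d(x,y)/r$$
steps, each of length at most $Kr$. Finally replace $r$ by $r/K$. ∎

Fix $0<r\le R<D$. By Lemma 5, two points at distance greater than $R$ are joined by a chain with steps of length at most $R/2$. Along it we find $x,y$ with $R/2\le d(x,y)\le R$. For $f\in L^2$ and $s>0$ put
$$E_s(f)=\frac1{\Psi(s)}\iint(f(z)-f(w))^2\,p_{\Psi(s)}(z,w)\,dm(z)\,dm(w).$$

### The first inequality in (2)

By (15) with $n=1$, there is $c>0$ with $P_t1\ge c$ for all $t$. So the decreasing limit $h=\lim_{t\to\infty}P_t1$ satisfies $c\le h\le1$ and $P_th=h$. Therefore
$$\frac1{2t}\iint(f(z)-f(w))^2\,h(z)h(w)\,p_t(z,w)\,dm(z)\,dm(w)=\frac1t\langle hf-P_t(hf),hf\rangle .$$
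The right side is nonincreasing in $t$ by (F1). Hence $E_R(f)\lesssim E_r(f)$.

Take $f=(R/4-d(x,\cdot))_+$. It is at least $R/8$ on $B(x,R/8)$ and vanishes on $B(y,R/8)$, so (15) bounds $E_R(f)$ from below. It is $1$-Lipschitz and supported in $B(x,R)$, so (16) and (14) bound $E_r(f)$ from above. The result is
$$\frac{R^2V(R)}{\Psi(R)}\lesssim E_R(f)\lesssim E_r(f)\lesssim\frac{r^2V(R)}{\Psi(r)},$$
which is the first inequality.

### The second inequality in (2)

For $0<\varepsilon\le1/8$, let $u=P_{\Psi(\varepsilon R)}\mathbf 1_{B(x,\varepsilon R)}$. By (15), $u\ge c$ on $B(x,\varepsilon R)$. By (16), $u\le Ce^{-1/(4\varepsilon)}$ on $B(y,\varepsilon R)$. Here $c$ and $C$ do not depend on $\varepsilon$. Fix $\varepsilon$ so that the second bound is at most $c/2$. By $P_t1\le1$ and (F1),
$$E_r(u)\le2\,\mathcal E(u,u)\lesssim V(R)/\Psi(R).$$

If $r>\varepsilon R$, the desired inequality follows from the doubling of $\Psi$. So assume $r\le\varepsilon R$. Take a chain $x=z_0,\dots,z_N=y$ with steps of length at most $r$ and with $N$ minimal. By Lemma 5, $N\lesssim R/r$.

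Put $B_i=B(z_i,r)$. By minimality, $B_i\cap B_j=\emptyset$ when $|i-j|\ge3$, so each point lies in at most three of these balls. Let $u_i$ be the mean of $u$ on $B_i$. Jensen's inequality and (15) give
$$(u_i-u_{i-1})^2\lesssim\frac1{V(r)}\iint_{B_{i-1}\times B_i}(u(z)-u(w))^2\,p_{\Psi(r)}(z,w)\,dm(z)\,dm(w).$$
Since $u_0-u_N\ge c/2$, Cauchy–Schwarz yields
$$1\lesssim N\sum_{i=1}^N(u_i-u_{i-1})^2\lesssim\frac Rr\,\frac{\Psi(r)}{V(r)}\,E_r(u)\lesssim\frac Rr\,\frac{\Psi(r)}{V(r)}\,\frac{V(R)}{\Psi(R)}.$$
This is the second inequality, and Theorem 1 is proved. ∎

## References

[AE] R. Anttila, S. Eriksson-Bique, *On constructions of fractal spaces using replacement and the combinatorial Loewner property*, preprint, 2024.

[AES] R. Anttila, S. Eriksson-Bique, R. Shimizu, *Construction of self-similar energy forms and singularity of Sobolev spaces on Laakso-type fractal spaces*, arXiv:2503.13258.

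[B] M. T. Barlow, *Which values of the volume growth and escape time exponent are possible for a graph?*, Rev. Mat. Iberoam. 20 (2004), 1–31.

[BP] M. T. Barlow, E. A. Perkins, *Brownian motion on the Sierpiński gasket*, Probab. Theory Related Fields 79 (1988), 543–623.

[BCF] I. Benjamini, I. Chavel, E. A. Feldman, *Heat kernel lower bounds on Riemannian manifolds using the old ideas of Nash*, Proc. London Math. Soc. 72 (1996), 215–240.

[CK] J. Cheeger, B. Kleiner, *Inverse limit spaces satisfying a Poincaré inequality*, Anal. Geom. Metr. Spaces 3 (2015), 15–39.

[C] A. Chen, *Stability of heat kernel bounds under pointed Gromov–Hausdorff convergence*, arXiv:2411.19047.

[E] S. Eriksson-Bique, *On the resistance conjecture*, arXiv:2602.05477.

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GHL1] A. Grigor'yan, J. Hu, K.-S. Lau, *Heat kernels on metric measure spaces and an application to semilinear elliptic equations*, Trans. Amer. Math. Soc. 355 (2003), 2065–2095.

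[GHL2] A. Grigor'yan, J. Hu, K.-S. Lau, *Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces*, J. Math. Soc. Japan 67 (2015), 1485–1549.

[K] J. Kigami, *Resistance forms, quasisymmetric maps and heat kernel estimates*, Mem. Amer. Math. Soc. 216 (2012).

[L] T. J. Laakso, *Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincaré inequality*, Geom. Funct. Anal. 10 (2000), 111–123.

[M] M. Murugan, *Diffusions and random walks with prescribed sub-Gaussian heat kernel estimates*, arXiv:2410.15611.

[M2] M. Murugan, *On the length of chains in a metric space*, J. Funct. Anal. 279 (2020).

[M3] M. Murugan, *Heat kernel for reflected diffusion and extension property on uniform domains*, Probab. Theory Related Fields 190 (2024).

[Y] M. Yang, *$p$-Poincaré inequalities and cutoff Sobolev inequalities on metric measure spaces*, arXiv:2504.09503.
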